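# A short proof of Sedrati's theorem on prime races in $\mathbb F_q[T]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming a linear independence hypothesis LI, Sedrati found asymptotic formulas for the densities in $r$-way prime races modulo a polynomial $m$ of large degree. He deduced that the largest bias is $|m|^{-1/2+o(1)}$ for $r=2$ and has order $1/\deg m$ for $r\ge3$. We derive these results, with error terms at least as strong, from two short lemmas. The proof applies unconditionally to the random model that gives the densities. This matters because, as we show separately, LI fails for every modulus of degree at least $4$.

## 1. Introduction

### Setting

Let $q$ be a power of an odd prime $p$, and let $m\in\mathbb F_q[T]$ be monic of degree $M$, with $\omega$ distinct prime factors. Put $G=(\mathbb F_q[T]/m)^\times$ and $\phi=\phi(m)=\#G$. Sums over polynomials run over monic ones, $P$ denotes a monic irreducible, and $|f|=q^{\deg f}$. For $a\in G$ let
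$$C(a)=-1+\#\{b\in G:b^2=a\}\in\{-1,\,2^\omega-1\}.$$

For a character $\chi$ of $G$, let $\chi^*$ be the primitive character inducing it, and let $M_\chi$ be the degree of its conductor. Put $e_\chi=1$ if $\chi$ is trivial on $\mathbb F_q^\times$, and $e_\chi=0$ otherwise. We quote two results, which are also Sedrati's starting point.

**Weil's theorem** (see [Ro] and [Ch, Proposition 6.4]). For $\chi\ne\chi_0$,
$$L(u,\chi^*):=\sum_f\chi^*(f)u^{\deg f}=(1-u)^{e_\chi}\prod_{\gamma\in\Gamma_\chi}(1-\gamma u),\tag{1}$$
where $\Gamma_\chi$ is a multiset of $M_\chi-1-e_\chi$ numbers of modulus $\sqrt q$.

Note that $\Gamma_{\bar\chi}=\overline{\Gamma_\chi}$. We put $\Gamma_{\chi_0}=\emptyset$ and $w_\gamma=|\gamma/(\gamma-1)|<3$.

Hypothesis **LI** concerns the arguments in $[0,\pi]$ of the $\gamma\in\Gamma_\chi$ with $\operatorname{Im}\gamma\ge0$, taken over all $\chi$ and with multiplicity. It says that these angles and $\pi$ are linearly independent over $\mathbb Q$. In particular, no $\gamma$ is real.

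Let $U_{\chi,\gamma}$ be uniform on the unit circle, and let $\xi$ be uniform on $\{\sqrt q/(q-1),\,q/(q-1)\}$, all independent. Put
$$X_a=-C(a)\xi+Y_a,\qquad Y_a=\sum_\chi\ \sum_{\gamma\in\Gamma_\chi,\ \operatorname{Im}\gamma>0}2w_\gamma\operatorname{Re}\big(\chi(a)U_{\chi,\gamma}\big).$$
For distinct $a_1,\dots,a_r\in G$ define
$$\delta(a_1,\dots,a_r)=\mathbb P(X_{a_1}>\dots>X_{a_r}).$$

**Cha's theorem** [Ch, §3]. Let $\pi(n;a)$ count the $P\equiv a \pmod m$ of degree at most $n$. Under LI, the set of $n$ with $\pi(n;a_1)>\dots>\pi(n;a_r)$ has natural density $\delta(a_1,\dots,a_r)$.

Our proof makes no other use of LI. To cover all moduli, we include any real $\gamma$ in $Y_a$ with coefficient $\sqrt2\,w_\gamma$ in place of $2w_\gamma$. Under LI this changes nothing. Since $\mathbb E[\operatorname{Re}(xU)\operatorname{Re}(yU)]=\frac12\operatorname{Re}(x\bar y)$, pairing $(\chi,\gamma)$ with $(\bar\chi,\bar\gamma)$ gives
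$$\mathbb E[Y_aY_b]=K(a/b),\qquad K(a):=\sum_\chi\chi(a)\sum_{\gamma\in\Gamma_\chi}w_\gamma^2 .$$
In particular $K(a)=K(a^{-1})$ is real.

### The theorem

Write
$$N=K(1),\quad B_{jk}=K(a_j/a_k),\quad C_j=C(a_j),\quad B=\max_{j<k}|B_{jk}|,\quad C=\max_j|C_j|,$$
$$\kappa_1=\mathbb E\xi=\frac{q+\sqrt q}{2(q-1)},\qquad \kappa_2=\mathbb E\xi^2=\frac{q^2+q}{2(q-1)^2}.$$
Let $\alpha_j$, $\lambda_j$, $\beta_{jk}$ be the integrals of $x_j$, $x_j^2-1$, $x_jx_k$ over the cone $x_1>\dots>x_r$ against the standard Gaussian measure on $\mathbb R^r$. Let $\Delta_r(m)$ be the maximum of $|\delta-1/r!|$ over all $r$-tuples of distinct classes.

**Theorem.** *Let $r\ge2$, and let $M$ be large in terms of $r$. The following hold, with constants depending only on $r$.*

**(a)** *For all distinct $a_1,\dots,a_r\in G$,*
$$\begin{aligned}\delta(a_1,\dots,a_r)={}&\frac1{r!}-\frac{\kappa_1}{\sqrt N}\sum_j\alpha_jC_j+\frac1N\sum_{j<k}\beta_{jk}B_{jk}\\&+\frac{\kappa_2}{2N}\Big(\sum_j\lambda_jC_j^2+2\sum_{j<k}\beta_{jk}C_jC_k\Big)+O\Big(\frac1N+\frac{CB}{N^{3/2}}+\frac{B^2}{N^2}\Big).\end{aligned}$$

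**(b)** *For $r=2$ and $V=2(N-B_{12})$,*
$$\delta(a_1,a_2)=\frac12-\frac{\kappa_1(C_1-C_2)}{\sqrt{2\pi V}}+O\Big(\frac1N\Big).$$
*Consequently $\Delta_2(m)\asymp 2^\omega/\sqrt{\phi M}=|m|^{-1/2+o(1)}$.*

**(c)** *For $r\ge3$ we have $\Delta_r(m)\asymp 1/(qM)$. Biases $\delta-1/r!$ of this size occur with both signs.*

Under LI, these statements give Sedrati's Theorems 1.2, 2.2, 2.3 and 2.10 in [Se]. His error term in (b) is the larger $O(C(1)^2M/\phi)$.

He fixes $q$ and states (c) with $1/M$. The factor $1/q$ is invisible in [Se] because $e_\chi=1$ is there identified with $\chi(-1)=1$, which is correct only for $q=3$. For fixed $q$ the two statements agree.

### Previous work and what is new

Over $\mathbb Z$, the random model is due to Rubinstein and Sarnak [RS]. The analogue of (b) is due to Fiorilli and Martin [FM], and those of (a) and (c) to Lamzouri [La1]. The only proof over $\mathbb F_q[T]$ that I know is Sedrati's [Se, §§3–8], which adapts [La1] and imports several of its lemmas.

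Comparison with the Gaussian of the same covariance is a known approach [La2]. Stein's method [HL] and a multivariate Berry–Esseen inequality [BH] have been used for this, but they give errors of size $N^{-1/2}$ or larger, which is too weak for (a). Lin and Martin [LM] reach $1/N$ for special three-way races that can be made to have independent coordinates.

The present proof makes three simplifications.

1. **One Gaussian lemma for all $r$.** Lemma 1 gives error $O(1/N)$ in total variation. Bernoulli's inequality controls all large frequencies at once, with no counting of characters. Positivity of the probability density makes Laplace transforms, tail bounds and truncation of the cone unnecessary. Parts (a) and (b) are then Taylor's formula.
2. **Covariances from the Poisson kernel.** In Lemma 2, a geometric series replaces the functional equation, the bounds for $L'/L(1,\chi)$ and the smoothed prime sums.
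3. **Extremal races from Parseval's identity.** No construction from small primes is needed, and $K(a)$ is never evaluated for $a\ne1$.

Lemma 1 combines the classical Edgeworth correction with Scheffé's positivity argument [Sc]. The orthogonality computations in Lemma 2 are of the kind used in [FM, §3].

Section 5 shows that LI is false whenever $M\ge4$. Read literally, Sedrati's conditional statements are therefore vacuous, and their content is the theorem above about the model. Sections 2–4 do not use this fact.

### Conventions

All $o(\cdot)$ terms are for $M\to\infty$, uniformly in $q$. For each $\eta>0$ we have $2\le|P|^\eta$ for all but $O_\eta(1)$ primes $P$. Also $\phi\ge2^{-\omega}|m|$. Hence
$$q,\ M,\ 2^\omega\ \text{ are all }\ |m|^{o(1)},\qquad \phi=|m|^{1+o(1)}.\tag{2}$$

## 2. Gaussian approximation

**Lemma 1.** *Let $v_1,\dots,v_n\in\mathbb C^r$ have norm at most $\varepsilon$. Let $W=\sum_j\operatorname{Re}(U_jv_j)$, with $U_j$ independent and uniform on the unit circle. Suppose that $Q(t)=\mathbb E(t\cdot W)^2$ satisfies $\frac12|t|^2\le Q(t)\le2|t|^2$ on $\mathbb R^r$. If $Z$ is the centred Gaussian vector with the same covariance as $W$, then*
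$$\mathbb P(W\in A)=\mathbb P(Z\in A)+O_r(\varepsilon^2)$$
*uniformly over Borel sets $A\subset\mathbb R^r$.*

*Proof.* We may assume that $\varepsilon$ is small in terms of $r$. Put $x_j=|t\cdot v_j|\le\varepsilon|t|$. Then $\sum x_j^2=2Q(t)$, and the characteristic function of $W$ is $\psi(t)=\prod_jJ_0(x_j)$.

We use three standard facts about the Bessel function $J_0(x)=\mathbb Ee^{ix\operatorname{Re}U}$:
$$\log J_0(x)=-\frac{x^2}4-\frac{x^4}{64}+O(x^6)\quad(|x|\le1),$$
$|J_0(x)|<1$ for $x\neq0$, and $J_0(x)\ll|x|^{-1/2}$. Together they give $|J_0(x)|\le(1+cx^2)^{-1/4}$ on $\mathbb R$, for some absolute $c>0$.

*Large $t$.* Put $\ell=r+4$, $y=c|t|^2/(4\ell)$ and $s_j=4\ell x_j^2/|t|^2$. Then $0\le s_j\le4\ell\varepsilon^2\le1$ and $\sum s_j\ge4\ell$. Bernoulli's inequality gives $1+cx_j^2=1+s_jy\ge(1+y)^{s_j}$. Therefore
$$|\psi(t)|\le(1+y)^{-\ell}\ll(1+|t|)^{-r-8}.\tag{3}$$

*Small $t$.* Write $\frac1{64}\sum x_j^4=\varepsilon^2R(t)$. Then $R$ is a quartic form with $0\le R(t)\le|t|^4$, so its coefficients are $O_r(1)$. Also $\sum x_j^6\le4\varepsilon^4|t|^6$. For $|t|\le\varepsilon^{-1/2}$ both sums are bounded and every $x_j\le1$, so
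$$\psi(t)=e^{-Q(t)/2}\Big(1-\varepsilon^2R(t)+O\big(\varepsilon^4(|t|^6+|t|^8)\big)\Big).$$
Using this for $|t|\le\varepsilon^{-1/2}$ and (3) elsewhere, we obtain
$$\int_{\mathbb R^r}\big|\psi(t)-(1-\varepsilon^2R(t))e^{-Q(t)/2}\big|\,dt\ll\varepsilon^4 .$$

*Positivity.* Let $g$ be the density of $Z$, and let $h=R(\partial_1,\dots,\partial_r)g$. Both are $O(e^{-|x|^2/5})$. By Fourier inversion, $W$ has a density $f$ with $f=g-\varepsilon^2h+O(\varepsilon^4)$ uniformly on $\mathbb R^r$. Since $f\ge0$, we also have $g-f\le g$. Hence
$$g-f\le\varepsilon^2|h|+\min\{g,O(\varepsilon^4)\}\le\varepsilon^2|h|+O\big(\varepsilon^2\sqrt g\big).$$
Integrating over $A$ gives $\mathbb P(Z\in A)-\mathbb P(W\in A)\le O(\varepsilon^2)$. The same bound for the complement of $A$ completes the proof. ∎

## 3. The covariances

**Lemma 2.** *For large $M$, with absolute constants,*
$$N=\frac q{q-1}\,\phi\,\big(M+O(\log M)\big),\qquad K(a)\ll\frac\phi q\quad(a\ne1),\qquad K(-1)\le-\frac{\phi}{2q}.$$

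*Proof.* Let $\Lambda(f)=\deg P$ if $f$ is a positive power of $P$, and $\Lambda(f)=0$ otherwise. We use the identities $\sum_{d\mid f}\Lambda(d)=\deg f$ and $\sum_{\deg f=n}\Lambda(f)=q^n$ for $n\ge1$. We also use
$$\phi(m/d)\le\phi/\phi(d)\le2\phi/|d|\qquad\text{for prime powers }d\mid m.\tag{4}$$

Since $|\gamma|^2=q$, the weight $w_\gamma^2$ is a multiple of the Poisson kernel:
$$w_\gamma^2=\frac1{|1-\gamma/q|^2}=\frac q{q-1}\Big(1+\sum_{n\ge1}\frac{\gamma^n+\bar\gamma^n}{q^n}\Big).$$
With $S_n(a)=\sum_\chi\chi(a)\sum_{\gamma\in\Gamma_\chi}\gamma^n$, this gives
$$\frac{q-1}qK(a)=S_0(a)+\sum_{n\ge1}\frac{S_n(a)+S_n(a^{-1})}{q^n}.\tag{5}$$

For $\chi\ne\chi_0$, count the zeros in (1), and compare the logarithmic derivative of (1) with that of the Euler product. This gives
$$\sum_{\gamma\in\Gamma_\chi}\gamma^n=\begin{cases}M-1-e_\chi-\sum_{d\mid (m/\operatorname{cond}\chi)}\Lambda(d),&n=0,\\[2pt]-e_\chi-\sum_{\deg f=n}\Lambda(f)\chi^*(f),&n\ge1.\end{cases}$$
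For $\chi=\chi_0$ the right side equals $-1-q^n$ in both cases.

Let $m_f$ be the largest divisor of $m$ coprime to $f$. Then $\chi^*(f)=0$ unless the conductor of $\chi$ divides $m_f$. By orthogonality,
$$S_n(a)=\mathbf 1_{n=0,\,a=1}(M-1)\phi+q^n+1-\iota(a)-F_n(a),\tag{6}$$
where the subtracted terms are all nonnegative:
$$\iota(a)=\frac{\phi}{q-1}\mathbf 1_{a\in\mathbb F_q^\times},\qquad F_0(a)=\sum_{\substack{d\mid m\\a\equiv1\ (m/d)}}\Lambda(d)\,\phi(m/d),$$
$$F_n(a)=\sum_{\substack{\deg f=n\\af\equiv1\ (m_f)}}\Lambda(f)\,\phi(m_f)\qquad(n\ge1).$$

Let $1\le n\le M$. At most one monic $f$ of degree $n$ satisfies $af\equiv1\pmod m$. The other $f$ that contribute to $F_n(a)$ are powers of primes dividing $m$, at most one for each prime. So (4) gives
$$F_n(a)\le n\phi+2\phi\sum_{\deg P\le n}\frac{\deg P}{|P|}\le3n\phi .$$

In (5), use (6) for $n\le M$ and the bound $|S_n|\le\phi Mq^{n/2}$ for $n>M$. The terms $q^n+1$ contribute $O(M)$, and the tail contributes $O(\phi Mq^{-M/2})$. Thus
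$$\frac{q-1}qK(a)=\mathbf 1_{a=1}(M-1)\phi-\iota(a)-F_0(a)-D(a)+O\big(M|m|^{1/2}\big),\tag{7}$$
where
$$0\le D(a):=\sum_{n=1}^M\frac{2\iota(a)+F_n(a)+F_n(a^{-1})}{q^n}\ll\frac\phi q .$$
By (2), the error in (7) is $o(\phi/q)$. The three claims now follow.

- For $a=1$, use (4) and separate $|d|\le M$ from $|d|>M$. This gives $F_0(1)\le2\phi\sum_{d\mid m}\Lambda(d)/|d|\le2\phi(\log_qM+1)$, and hence the estimate for $N$.
- For $a\ne1$, all $d$ contributing to $F_0(a)$ are powers of one prime $P$, since two coprime values of $d$ would force $a\equiv1\pmod m$. So $F_0(a)\le2\phi\deg P/(|P|-1)\ll\phi/q$, and $K(a)\ll\phi/q$.
- For $a=-1$, discard $F_0$ and $D$ in (7), and use $\iota(-1)=\phi/(q-1)$. ∎

## 4. Proof of the theorem

Let $\rho$ be a small symmetric matrix with zero diagonal. Write $H(\mu,\rho)$ for the probability that a Gaussian vector with mean $\mu$ and covariance $I+\rho$ lies in the cone $x_1>\dots>x_r$.

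The vector $W=(Y_{a_j}/\sqrt N)_j$ has covariance $I+\rho$, where $\rho_{jk}=B_{jk}/N\ll1/(qM)$ for $j\ne k$, by Lemma 2. So Lemma 1 applies with $\varepsilon=6\sqrt{r/N}$. Conditioning on $\xi$ gives
$$\delta(a_1,\dots,a_r)=\mathbb E\,H(\mu,\rho)+O(1/N),\qquad\mu_j=-\xi C_j/\sqrt N.\tag{8}$$
By (2), we have $|\mu|^3\ll C^3N^{-3/2}\ll1/N$.

**Part (a).** Differentiation under the integral sign shows that $H$ is smooth near $(0,0)$. To find its Taylor coefficients, divide the Gaussian density by the standard one. For $\rho=0$ the ratio is
$$e^{\mu\cdot x-|\mu|^2/2}=1+\mu\cdot x+\tfrac12\big((\mu\cdot x)^2-|\mu|^2\big)+\cdots .$$
For $\mu=0$ it is $1+\sum_{j<k}\rho_{jk}x_jx_k+\cdots$, because $\rho$ has trace zero. Hence
$$\begin{aligned}H(\mu,\rho)={}&\frac1{r!}+\sum_j\alpha_j\mu_j+\frac12\sum_j\lambda_j\mu_j^2+\sum_{j<k}\beta_{jk}(\mu_j\mu_k+\rho_{jk})\\&+O\big(|\mu|^3+|\mu|\,\|\rho\|+\|\rho\|^2\big).\end{aligned}$$
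Substituting this in (8) proves (a).

**Part (b).** For $r=2$ we have exactly $H(\mu,\rho)=\Phi\big(-\xi(C_1-C_2)/\sqrt V\big)$, where $\Phi$ is the standard normal distribution function. Since $\Phi(y)=\frac12+y/\sqrt{2\pi}+O(|y|^3)$ and $V\asymp N\asymp\phi M$, the formula follows from (8). The maximum of $|C_1-C_2|$ is $2^\omega$, attained by a square and a non-square. This gives the estimate for $\Delta_2(m)$.

**Part (c).** By (a), (2) and Lemma 2,
$$\delta-\frac1{r!}=\frac1N\sum_{j<k}\beta_{jk}B_{jk}+O\Big(\frac B{MN}+\phi^{-1/3}\Big).\tag{9}$$
This is $O(1/(qM))$, which proves the upper bound.

For the lower bound, call $a\in G$ *bad* if $|K(a)|>\phi^{2/3}$. In particular $1$ is bad. Parseval's identity gives
$$\sum_{a\in G}K(a)^2=\phi\sum_\chi\Big(\sum_{\gamma\in\Gamma_\chi}w_\gamma^2\Big)^2\le81\phi^2M^2,$$
so only $O(M^2\phi^{2/3})=o(\phi)$ classes are bad.

Fix $j<k$ and a class $b\ne1$, and put $a_j=1$ and $a_k=b$. Choose the remaining $a_i$ one at a time, so that the quotient of each new entry by every earlier entry is not bad. Each step excludes only $o(\phi)$ classes, and the entries are automatically distinct. For this tuple, (9) becomes
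$$\delta-\frac1{r!}=\Big(\beta_{jk}+O\Big(\frac1M\Big)\Big)\frac{K(b)}N+O(\phi^{-1/3}).\tag{10}$$

Take $b=-1$, so that $-K(b)/N\gg1/(qM)$ by Lemma 2. It remains to check that the $\beta_{jk}$ take both signs when $r\ge3$. The standard normal density $\nu$ satisfies
$$\int_y^\infty x\nu(x)\,dx=\nu(y)=-\int_{-\infty}^yx\nu(x)\,dx,\qquad\int_y^\infty x\nu(x)^2\,dx=\tfrac12\nu(y)^2 .$$
Integrating out $x_1,x_r$ in the first case and $x_1,x_2$ in the second, we get
$$\beta_{1r}=-\int_{x_2>\dots>x_{r-1}}\nu(x_2)\nu(x_{r-1})\prod_{i=2}^{r-1}\nu(x_i)\,dx_i<0,$$
$$\beta_{12}=\frac12\int_{x_3>\dots>x_r}\nu(x_3)^2\prod_{i=3}^r\nu(x_i)\,dx_i>0 .$$
(Compare [La1, Lemma 6.3].) This completes the proof of the theorem. ∎

**Remark (races among squares).** The same argument gives [Se, Theorems 1.4 and 2.9]. Let $n$ be least with $q^n>M$. The squarefree polynomial $T^{q^n}-T$ does not divide $m$, so some $P\nmid m$ has $|P|\le q^n\le qM$. The term $f=P^2$ shows that $D(P^2)\ge\phi/|P|^2$. Hence $K(P^2)\le-\phi/(2q^2M^2)$ by (7).

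Apply (10) with $b=P^2$, choosing the other $a_i$ among the $2^{-\omega}\phi$ squares. This is possible because, by (2), the number of bad classes is $o(2^{-\omega}\phi)$. For $r\ge3$ we obtain races among squares with biases of either sign and of size $\gg q^{-2}M^{-3}$. Multiplying every $a_i$ by one non-square only rotates the $U_{\chi,\gamma}$ and changes a shift common to all coordinates. It therefore gives races among non-squares with the same $\delta$.

## 5. The hypothesis LI

Particular moduli violating LI appear in [Ch] and [Se]. Examples of Galois-conjugate inverse zeros that differ by a root of unity appear in [BJLLS]. I have not found the following general statement in the literature. Its mechanism is the one behind the classical identity $g(\chi^p)=g(\chi)$ for Gauss sums.

**Proposition.** *LI fails for every $m$ of degree $M\ge4$.*

*Proof.* Assume LI, and put $\Pi_\chi=\prod_{\gamma\in\Gamma_\chi}\gamma$. Modulo $2\pi$, its argument is $t_\chi-t_{\bar\chi}$, where $t_\chi$ is the sum of the arguments of the $\gamma\in\Gamma_\chi$ in the upper half-plane.

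Suppose that $\chi\ne\chi'$ are non-real and $\Gamma_\chi\ne\emptyset$. Then $t_\chi-t_{\bar\chi}-t_{\chi'}+t_{\bar\chi'}$ is a nontrivial integer combination of the angles in LI, even when $\chi'=\bar\chi$. So $\Pi_{\chi'}/\Pi_\chi$ is not a root of unity. We now find such a pair for which it is one.

*Case 1: some primitive $\chi$ modulo $m$ has order $n\nmid p-1$.* Then $\chi$ is non-real and $\#\Gamma_\chi\ge M-2>0$. The prime $p$ does not split completely in the abelian field $\mathbb Q(\zeta_n)$, so some automorphism $\sigma\ne1$ fixes every prime ideal above $p$. Let $\chi'=\sigma\circ\chi\ne\chi$.

By (1), $\Pi_\chi$ is, up to sign, the leading coefficient of $L(u,\chi)$. Thus $\Pi_\chi\in\mathbb Z[\zeta_n]$ and $\Pi_{\chi'}=\sigma(\Pi_\chi)$. Since $\Pi_\chi\overline{\Pi_\chi}$ is a power of $q$, the ideal $(\Pi_\chi)$ is fixed by $\sigma$. So $\Pi_{\chi'}/\Pi_\chi$ is an algebraic integer whose conjugates all have modulus $1$. By Kronecker's theorem it is a root of unity.

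*Case 2: every primitive character modulo $m$ has order dividing $p-1$.* Modulo $P^v$ with $v\ge2$ there is a primitive character of order divisible by $p$. Modulo $P$ there is one of order $|P|-1$. By the Chinese remainder theorem, we must therefore have $q=p$, with $m$ a product of distinct linear factors. As $M\ge4$, this forces $p\ge5$.

Let $\eta$ be a character of $\mathbb F_p^\times$ of order $p-1$. For distinct roots $x,y$ of $m$, the character $\chi_{xy}(f)=\eta(f(x)f(y))$ is non-real, is nontrivial on constants, and has conductor $(T-x)(T-y)$. By (1), its only inverse zero is
$$-\sum_{c\in\mathbb F_p}\eta\big((x+c)(y+c)\big)=-\eta(y-x)^2\sum_{s\in\mathbb F_p}\eta\big(s(s+1)\big).$$
For three distinct roots $x,y,z$, the characters $\chi_{xy}$ and $\chi_{xz}$ form the required pair. ∎

The proposition concerns all characters modulo $m$ taken together. It does not affect the linear independence hypothesis for a single quadratic character, which is what the race between all squares and all non-squares uses when $m$ is irreducible.
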